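# A line of fixed points in the Langevin theory of quadruplet reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the one-dimensional Langevin equation for systems in which $n\ge4$ particles must meet in order to react. We locate its critical point and prove that $\beta=1$ and $\delta=1/n$, with no logarithmic corrections. For $n\ge5$ the rescaled critical density becomes deterministic. For $n=4$ it does not. At weak coupling it converges to a member of a continuous family of non-Gaussian self-similar fields, and its high moments decay with exponents that depend on the reaction rates and the diffusion constant.

## I. Introduction

The renormalization group (RG) classifies transitions into absorbing states by following the couplings of a Langevin equation from small to large scales. Three outcomes are familiar. Above the upper critical dimension the noise dies out and mean-field theory is exact. At that dimension it dies out slowly and leaves logarithmic corrections. Below it, the flow reaches an isolated fixed point with universal exponents.

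Reactions that require several particles have resisted this program. In his survey of open problems, Muñoz [1] describes competing scenarios for pair reactions, including exponents that vary with the diffusion constant, and anticipates new behavior for triplets. For reactions of order $n\ge4$ he expects no anomalous transition, because annihilation alone is then mean-field even in one dimension.

We decide this question for the one-dimensional Langevin equation of these reactions. The expectation is correct for $n\ge5$ and fails for $n=4$. The quadruplet equation follows none of the three patterns above: its coupling is *exactly marginal*. The mean density keeps its mean-field exponent, but fluctuations survive at all scales and high moments are non-universal.

Section II presents the equation and earlier work, and Section III collects some estimates. Sections IV–VI prove the three results: the phase diagram, multiscaling, and the existence of the line of fixed points.

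## II. Reactions of order $n$

### A. The Langevin equation

Consider diffusing particles with reactions $nA\to(n+1)A$, $nA\to(n-1)A$ and $(n+1)A\to nA$. The last one represents a limited site capacity. The one-field description of this system is
$$
\partial_tu=D\nabla^2u+au^n-bu^{n+1}+\sigma u^{n/2}\eta ,\tag{1}
$$
where $b,\sigma>0$ and $\eta$ is white noise in the Itô sense.

Park, Hinrichsen and Kim [2] introduced equations of this type, leaving the noise exponent open. The form (1) corresponds to the effective Hamiltonian of Elgart and Kamenev [3]. They obtained the critical dimension $d_c=4/n$ by power counting and, among $n\ge2$, expected nontrivial behavior only for $n=2,3$. Simulations of one-dimensional quadruplet models disagree with each other: Kockelkoren and Chaté [4] found no nontrivial transition, whereas Ódor [5] reported non-mean-field ones. A two-field description has also been proposed [6].

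On the mathematical side, the lattice version of (1) with $a=0$ is a large-population limit of a particle system [7]. In the continuum, a noise $u^\gamma\eta$ with $\gamma>3/2$ can make solutions explode [8]. Salins [9] proved that a term $-u^q$ prevents this when $\gamma<(q+3)/4$. The quadruplet equation, with $\gamma=2$ and $q=5$, lies exactly on the excluded boundary. We know of no previous rigorous result on its long-time behavior.

We set $D=1$ and study (1) on $\mathbb Z$:
$$
du_x=\big[\Delta u_x+au_x^n-bu_x^{n+1}\big]dt+\sigma u_x^{n/2}dB_x,\qquad u_x(0)=\rho_0>0 .\tag{2}
$$
Here $\Delta u_x=u_{x+1}+u_{x-1}-2u_x$, the $B_x$ are independent Brownian motions, and $n\ge4$. The density is $\rho(t)=\langle u_0(t)\rangle$.

For $n=4$ and $a=0$, rescaling $u$ and $t$ leaves a single parameter,
$$
g=\sigma/(bD)^{1/4}.
$$

### B. Why the quadruplet coupling does not run

The following perturbative argument explains the results. It is not used in the proofs.

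For $n=4$ and $a=0$, the action of (1) has two vertices, $\tilde\phi\phi^5$ and $\tilde\phi^2\phi^4$. Tadpoles vanish in the Itô prescription. In one dimension, a diagram with $E$ external legs has degree of divergence $3-E/2$.

Each propagator joins one $\phi$ to one $\tilde\phi$. If $\tilde E$ of the external legs are of type $\tilde\phi$, and there are $V_b$ and $V_\sigma$ vertices of the two kinds, then
$$
E=2\tilde E+4V_b+2V_\sigma .
$$
By causality, all $\tilde\phi$ legs of the latest vertex are external. Whichever kind that vertex is, this gives $E\ge4+2V$, where $V=V_b+V_\sigma$. The degree of divergence is thus at most $1-V$. No diagram with two or more vertices diverges, so the beta function vanishes to all orders.

## III. Weak-noise estimates

We write $c,C$ for positive constants and $\|\cdot\|_p$ for the $L^p$ norm on the probability space. In this section the drift in (2) may be any polynomial $f$ of degree $n+1$ with $f(0)=0$ and negative leading coefficient. A *box solution* solves the equation on a finite interval $I$, with $u=0$ outside $I$.

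### A. Comparison

Box solutions are nonnegative finite-dimensional diffusions. In Itô's formula for $u^p$, the drift term $-u^{p+n}$ dominates the Itô term $u^{p+n-2}$, and $pu^{p-1}\Delta u\le\Delta u^p$. All moments are therefore bounded uniformly in time and in $I$. By Burkholder's inequality, the supremum of $u_x$ over a bounded time interval also has all moments.

Let $u,\tilde u$ be driven by the same noise, with drifts $f\le\tilde f$. The noise coefficient is locally Lipschitz, so $u_x-\tilde u_x$ has no local time at zero, as in [10]. Tanaka's formula gives
$$
\partial_t\langle(u-\tilde u)^+\rangle\le(\Delta+\Lambda)\langle(u-\tilde u)^+\rangle,\qquad \Lambda=\sup_{u\ge0}f'(u).\tag{3}
$$
For (2) with $a\le0$ we have $\Lambda=0$.

Ordered drifts, initial data and boundary data thus give ordered solutions. The solution of (2) is the increasing limit of box solutions, and it is unique among solutions with bounded moments. It is translation invariant, and it decreases when $b$ increases.

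### B. The noise in a box

**Lemma 1.** Let $I$ be an interval of diameter at most $A\ell$, with $\ell>0$, and let $\hat I$ be $I$ together with its two neighbors. Let $\tau$ be a stopping time. Let $\psi$ be a predictable field that vanishes outside $I$, with $|\psi|\le\Psi$. If $dz_x=\Delta z_x\,dt+\psi_x\,dB_x$ on $\mathbb Z$ and $z(\tau)=0$, then
$$
P\Big(\sup_{[\tau,\tau+A\ell^2]\times\hat I}|z|>r\Psi\ell^{1/2}\,\Big|\,\mathcal F_\tau\Big)\le Ce^{-cr^2},
$$
with constants depending only on $A$.

*Proof.* Write $z$ as a stochastic integral of the lattice heat kernel, whose Fourier transform is $e^{-2t(1-\cos k)}$. By Parseval's identity, $z_x(t)-z_y(s)$ is the final value of a martingale with quadratic variation at most $C\Psi^2(|x-y|+|t-s|^{1/2})$. The increments are therefore sub-Gaussian for the metric $(|x-y|+|t-s|^{1/2})^{1/2}$.

For $\ell\ge1$ the index set has diameter $O(\ell^{1/2})$ and is covered by $O(\varepsilon^{-6})$ balls of radius $\varepsilon\ell^{1/2}$. Dudley's chaining bound gives the claim. For $\ell<1$, apply chaining in time at each of the at most $A+3$ sites. ∎

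**Lemma 2.** Let $u$ be a box solution on $[0,T]\times I$, and let $v$ be the noiseless solution with the same deterministic initial data. Suppose that $0\le v\le M$, $T\le A\ell^2$, $\operatorname{diam}I\le A\ell$, and $|f'|\le A\ell^{-2}$ on $[0,2M]$. Then, for $0<\varepsilon\le1$,
$$
P(\sup|u-v|>\varepsilon M)\le C\exp\Big(-\frac{c\,\varepsilon^2}{\sigma^2M^{n-2}\ell}\Big),
$$
with constants depending only on $A$ and $n$.

*Proof.* Take $\tau=0$ and $\psi=\sigma(u\wedge2M)^{n/2}$ on $I$ in Lemma 1. Until $u$ reaches $2M$, the function $u-v-z$ solves the heat equation in $I$ with source $f(u)-f(v)$ and boundary values $-z$. The maximum principle and Gronwall's inequality give $\sup|u-v|\le2e^{A^2}\sup|z|$ up to that time. If the right side is smaller than $\varepsilon M$, then $u$ does not reach $2M$. Lemma 1 bounds the probability that it is not smaller. ∎

### C. Growth of a patch

**Lemma 3.** Let $f(u)=hk^2F(u/h)$, with $h>0$ and $0<k\le1$. Assume that $F(10)=0$, that $F\ge0$ on $[0,10]$, and that $F\ge6$ on $[1/4,9/2]$. Start the box solution on $I=\{|x|<12/k\}$ from $2h\,\mathbf 1_{|x|\le3/k}$. If $144\le k^2T\le288$, then
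$$
P\big(u_x(T)\ge4h\ \text{ for all }|x|\le9/k\big)\ge1-C\exp\Big(-\frac{c\,k}{\sigma^2h^{n-2}}\Big),
$$
with constants depending only on $F$.

*Proof.* Let $W(r)=\cos r+\frac12$ for $|r|\le2\pi/3$, and $W=0$ elsewhere. For $|\omega|\le k/16$ set
$$
w_x(s)=h\mu(s)W(r),\qquad r=k(x-\omega s),\qquad \mu(s)=1+2s/T .
$$
Where $w>0$ we have
$$
\partial_sw\le h\mu k^2/12,\qquad \Delta w\ge-2h\mu(1-\cos k)\cos r,
$$
and $k^2/2\le2(1-\cos k)\le k^2$.

If $\cos r\le-1/4$, then $\Delta w\ge h\mu k^2/8$ and $f(w)\ge0$. Otherwise $w/h\in[1/4,9/2]$, so $f(w)\ge2h\mu k^2$ while $\Delta w\ge-h\mu k^2$. In both cases $\partial_sw\le\Delta w+f(w)$. This also holds, for almost every $s$, where $w=0$.

Thus $w$ is a subsolution of the noiseless equation. For $|\omega|\le9/(kT)$ it stays supported in $I$, and it starts below the initial data. Choosing $\omega=x/T$ shows that $v_x(T)\ge9h/2$ for $|x|\le9/k$. Also $v\le10h$. Apply Lemma 2 with $M=10h$, $\ell=1/k$ and $\varepsilon=1/20$. ∎

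## IV. The phase diagram

**Theorem 1.** Let $n\ge4$, and let $b,\sigma,\rho_0>0$ be arbitrary.

(a) If $a<0$, then $\rho(t)\sim[(n-1)|a|t]^{-1/(n-1)}$.

(b) If $a=0$, then $c\le(nbt)^{1/n}\rho(t)\le1$ for large $t$. If moreover $n\ge5$, then $(nbt)^{1/n}u_0(t)\to1$ in $L^1$.

(c) If $0<a\le1$, then $ca\le\liminf\rho(t)\le\limsup\rho(t)\le a/b$, with $c$ independent of $a$.

The critical point is therefore $a=0$, and $\beta=1$ and $\delta=1/n$ without logarithmic factors.

### A. Inactive phase and critical point

Translation invariance gives
$$
\rho'=a\langle u^n\rangle-b\langle u^{n+1}\rangle.\tag{4}
$$
Put $(m,\kappa)=(n-1,|a|)$ if $a<0$, and $(m,\kappa)=(n,b)$ if $a=0$. By Jensen's inequality,
$$
\rho(t)\le\bar u(t):=(m\kappa t)^{-1/m}.
$$

For the lower bound fix $0<\theta\le1/8$, and set $M=\bar u(\theta t)$ and $k=(\theta/t)^{1/2}$. For large $t$, $u$ dominates the box solution on $\{|x|<\pi/2k\}$ started from $M$.

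On $[0,M]$ we have $f(u)\ge-\kappa'u^{m+1}$, where $\kappa'\to\kappa$ as $t\to\infty$. The function
$$
e^{-k^2s}\,(M^{-m}+m\kappa's)^{-1/m}\cos kx
$$
is then a subsolution of the noiseless equation. At $(s,x)=(t,0)$ it exceeds $(1-3\theta)\bar u(t)$ for large $t$. Lemma 2 with $\ell=t^{1/2}$ yields
$$
P\big(u_0(t)<(1-4\theta)\bar u(t)\big)\le C_\theta\exp\Big(-\frac{c_\theta}{\sigma^2\,\bar u(t)^{n-2}\,t^{1/2}}\Big).\tag{5}
$$

The denominator tends to zero if $a<0$, and also if $a=0$ and $n\ge5$. Together with $\rho\le\bar u$, this gives $u_0(t)/\bar u(t)\to1$ in $L^1$ in those cases.

For $a=0$ and $n=4$ the denominator equals $g^2/2$, and $c_\theta,C_\theta$ depend only on $\theta$. Increasing $b$ lowers both $u$ and $g$. We may therefore increase it until the right side of (5), with $\theta=1/8$, is below $1/2$. This proves (a) and (b).

### B. Active phase

Since $\langle u^{n+1}\rangle\ge\langle u^n\rangle\rho$, Eq. (4) gives $\rho'\le\rho^n(a-b\rho)$ whenever $\rho>a/b$. This proves the upper bound.

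For the lower bound we use a block construction, as Mueller and Tribe [11] did for noise $\sqrt u\,\eta$. Replace $b$ by some $b'\ge b$ and put
$$
h=\frac a{10b'},\qquad K=12\cdot4^n,\qquad k^2=\frac{ah^{n-1}}K .
$$
The drift then has the form required in Lemma 3, with $F(v)=Kv^n(1-v/10)$. Moreover
$$
\frac{k}{\sigma^2h^{n-2}}=c\,\sigma^{-2}\,b'^{\,(n-3)/2}a^{-(n-4)/2}.
$$
Taking $b'$ large, independently of $a\in(0,1]$, makes $k\le1$ and $2h\le\rho_0$. It also makes the failure probability in Lemma 3 as small as we wish.

Given $t\ge144/k^2$, choose $T$ as in Lemma 3 with $t/T$ an integer. For $i+j$ even, place a copy of the box at position $j\lfloor6/k\rfloor$ during the time interval $[iT,(i+1)T]$. Call $(j,i)$ *open* if the event of Lemma 3 occurs for that box solution. By comparison, an open site that carries a patch of height $2h$ and half-width $3/k$ passes such a patch to both sites $(j\pm1,i+1)$.

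Different time layers are independent, and within a layer the dependence has range less than five. For oriented percolation with a fixed range of dependence and a small enough density of closed sites, any given site is reached from level zero with probability at least $1/2$ [12]. Hence $\rho(t)\ge h$, which proves (c). ∎

## V. Multiscaling of the quadruplet equation

From now on $n=4$ and $a=0$. We rescale $u$ so that $b=1$ and $\sigma=g$.

**Theorem 2.** There are absolute constants $g_0,c_1,c_2>0$ such that, for $0<g\le g_0$,
$$
P\big(t^{1/4}u_0(t)\ge\lambda\big)\le(\lambda/4)^{-c_1/g^2}\qquad\text{for all }t,\lambda,\rho_0>0,\tag{6}
$$
$$
P\big(t^{1/4}u_0(t)\ge\lambda\big)\ge(2\lambda)^{-c_2/g^2}\qquad\text{for }1\le\lambda\le\tfrac14t^{1/4},\quad t\ge(8/\rho_0)^4.\tag{7}
$$

Low moments thus obey simple scaling: $\langle u^p\rangle\asymp t^{-p/4}$ for $0<p<c_1/g^2$. For every $p>c_2/g^2$, however,
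$$
c\,t^{-c_2/(4g^2)}\le\langle u^p\rangle\le t^{-c_1/(4g^2)+o(1)}.\tag{8}
$$
The left inequality is (7) at $\lambda=t^{1/4}/4$. The right one follows from Hölder's inequality, (6), and the uniform boundedness of all moments. The decay exponents of high moments stay bounded as $p$ grows, and they are of order $g^{-2}=\sqrt{bD}/\sigma^2$.

Simple scaling fails at strong coupling too. If $g>g_0$, raising $b$ to $(g/g_0)^4$ lowers $u$ and produces $g_0/g$ times a solution with coupling $g_0$. Hence $\langle u^p\rangle\ge c\,t^{-c_2/(4g_0^2)}$ for every $p>0$.

### A. Upper bound

Tracking successive doublings of the height is an idea from the study of explosions [8,9], and using absorption to bound a solution locally follows [13]. At the borderline exponent the probability of a doubling does not decrease with height. We therefore use a recursion that links each height to both neighboring heights.

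Define the *cell of level $H$* and its probability by
$$
Q(H,t)=[(t-H^{-4})^+,t]\times\{|x|\le H^{-2}\},\qquad p(H,t)=P\Big(\max_{Q(H,t)}u\ge H\Big).
$$
Suppose that $Ht^{1/4}>4$, and set
$$
\ell=H^{-2},\quad T=100\ell^2,\quad R=100\ell,\quad I=\{|x|<R\},\quad \hat Q=[t-T,t]\times\hat I .
$$
Note that $t-T>t/2$. Let $\tau$ be the first time from $t-T$ onward at which $\max_{\hat I}u\ge H/2$. Define $z$ as in Lemma 1, with $\psi=g(u\wedge2H)^2$ on $I$.

We claim that $u<H$ on $Q(H,t)$ provided that

- $u<2H$ on $\hat Q$, and
- $|z|\le H/10$ on $[\tau,t]\times\hat I$.

Before time $\tau$ this is clear. After $\tau$, the function $v=u-z$ satisfies $\partial_sv=\Delta v-u^5$ in $I$. Compare it with
$$
w=\frac{3H}5+\frac{2Hx^2}{R^2}+\frac{2H(t-s)}T .
$$
At time $\tau$ we have $v\le w$, because either $\tau=t-T$ and $w\ge2H$, or $u(\tau)\le H/2$. At the two boundary sites, $v\le2.1H\le w$. Wherever $v\ge w$ we have $u\ge H/2$, and so
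$$
(\partial_s-\Delta)(v-w)\le H^5\Big(-\frac1{32}+\frac1{50}+\frac4{10^4}\Big)<0 .
$$
The maximum principle gives $v\le w$. On $Q(H,t)$ it follows that $u\le w+H/10<H$, which proves the claim.

By Lemma 1, the condition on $z$ fails with probability at most $Ce^{-c/g^2}P(\tau\le t)$. The set $\hat Q$ is covered by at most $C_0$ translated cells of level $2H$, and also by at most $C_0$ of level $H/2$. Here $C_0$ is absolute, and the cells have top times in $[t-T,t]$. Hence
$$
p(H,t)\le C_0\Big[\sup_{t/2\le s\le t}p(2H,s)+Ce^{-c/g^2}\sup_{t/2\le s\le t}p(H/2,s)\Big].\tag{9}
$$

Put $\alpha=c/(2g^2)$, with the constant $c$ of (9). Fix $t_1$ and define
$$
S=\sup_{H>0,\ t\le t_1}(Ht^{1/4})^\alpha\,p(H,t).
$$
This is finite, because local suprema of $u$ have all moments. The terms with $Ht^{1/4}\le4$ are at most $4^\alpha$. By (9), the other terms are at most
$$
C_0\big(2^{-3\alpha/4}+C\,2^{5\alpha/4}e^{-2\alpha}\big)S\le S/2
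$$
when $g\le g_0$. Therefore $S\le4^\alpha$. Since $t_1$ is arbitrary,
$$
p(H,t)\le(Ht^{1/4}/4)^{-c_1/g^2},\qquad c_1=c/2,\tag{10}
$$
which contains (6).

### B. Lower bound

Let $h\le1$, $k=h^2$ and $T=144h^{-4}$, and consider the box of Lemma 3. Tilt the measure so that each $B_x$ in the box acquires the drift $1000h^3/g$. Under the tilted measure $\tilde P$, the reaction term is
$$
1000h^3u^2-u^5=hk^2F(u/h),\qquad F(v)=v^2(1000-v^3).
$$
Since $k/(\sigma^2h^2)=g^{-2}$, the event $\mathcal E$ of Lemma 3 has $\tilde P(\mathcal E)\ge1/2$ for $g\le g_0$.

By Girsanov's theorem,
$$
\langle(d\tilde P/dP)^2\rangle=\exp\big(10^6h^6g^{-2}|I|T\big)\le e^{C/g^2},
$$
where $C$ does not depend on $h$. The Cauchy–Schwarz inequality now gives
$$
P(\mathcal E)\ge\tfrac14e^{-C/g^2}\ge2^{-c_2/g^2}.
$$

Let $J\ge1$ be the least integer with $2^J\ge\lambda$. Apply this estimate successively with $h_j=2^jh_0$ for $0\le j<J$, choosing $h_0$ so that the durations add up to $t$. Then $3\le h_0t^{1/4}\le4$. The hypotheses of (7) ensure that $2h_0\le\rho_0$ and $h_{J-1}\le1$.

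The patch produced by each step contains the initial patch of the next, and the steps use independent noise. With probability at least $2^{-Jc_2/g^2}\ge(2\lambda)^{-c_2/g^2}$ we therefore obtain $u_0(t)\ge4h_{J-1}\ge\lambda t^{-1/4}$. ∎

## VI. The line of fixed points

Decrease $g_0$ so that $c_1/g_0^2\ge41$. Interpolate $u$ linearly in $x$ and define the rescaled field
$$
u^L(s,y)=L^{1/2}u_{Ly}(L^2s).
$$

**Theorem 3.** Let $0<g\le g_0$. As $L\to\infty$, the finite-dimensional distributions of $u^L$ on $(0,\infty)\times\mathbb R$ converge to those of a field $U_g$ that does not depend on $\rho_0$. This field is translation invariant and is invariant in law under $U(s,y)\mapsto L^{1/2}U(L^2s,Ly)$. It solves
$$
\partial_sU=\partial_y^2U-U^5+gU^2\eta\qquad(s>0).\tag{11}
$$
Let $X=\sqrt2\,U_g(1,0)$, which is the limit in law of $(4bt)^{1/4}u_0(t)$.

(a) The exponent $\zeta(g)=\sup\{p:\langle X^p\rangle<\infty\}$ is nonincreasing in $g$, and
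$$
c_1/g^2\le\zeta(g)\le c_2/g^2 .
$$
In particular, $X$ is neither deterministic nor Gaussian.

(b) The moments $\langle X\rangle$ and $\langle X^2\rangle$ are continuous in $g$, and
$$
\langle X\rangle=1-\frac{15\sqrt{2\pi}}{128}g^2+O(g^3),\qquad
\frac{\langle X^2\rangle}{\langle X\rangle^2}=1+\frac{3\sqrt{2\pi}}{64}g^2+O(g^3).\tag{12}
$$

The ratio in (12) is unchanged by rescalings of the field, of space and of time. It is continuous and not constant, so there is a continuum of inequivalent fixed points.

### A. Reduction to a box

The field $u^L$ is the finite-difference scheme of mesh $1/L$ for (11), started from $L^{1/2}\rho_0$. By (6),
$$
\|u^L(s,y)\|_{40}\le Cs^{-1/4},\tag{13}
$$
uniformly in $L$, $\rho_0$ and $g\le g_0$. For now let $L$ be an integer, and drive all schemes by the cell integrals of a single white noise.

Fix a smooth nondecreasing function $\chi$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For integers $R,M\ge2$, introduce two further solutions of the scheme:

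- $u^{L,M}$, on the whole line, started from the constant $M$;
- $v^L$, on $(-R,R)$ with zero boundary values, started from $M\chi(R-|y|)$.

For large $L$ we have $v^L\le u^{L,M}\le u^L$.

By (3), $\langle u^{L,M}-v^L\rangle$ is a subsolution of the heat equation in the box. It is at most $M$, and initially it vanishes for $|y|\le R-1$. Doob's inequality for the random walk therefore bounds it by $2Ms/(R-1-|y|)^2$.

Next compare $u^L$, from time $\varepsilon$ on, with the solution restarted from $M$ at that time. Equations (3) and (13) give
$$
\langle u^L(s+\varepsilon)\rangle-\langle u^{L,M}(s)\rangle\le\langle(u^L(\varepsilon)-M)^+\rangle\le C\varepsilon^{-1/2}/M .
$$
By (4) and (13), $\langle u^L(s)\rangle-\langle u^L(s+\varepsilon)\rangle\le C\varepsilon s^{-5/4}$. Altogether, for $|y|<R-2$,
$$
0\le\langle u^L-v^L\rangle(s,y)\le C\varepsilon s^{-5/4}+\frac{C\varepsilon^{-1/2}}M+\frac{2Ms}{(R-2-|y|)^2},\tag{14}
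$$
where the slightly smaller denominator allows for interpolation. Choosing $\varepsilon$, then $M$, then $R$ makes the right side arbitrarily small. This is uniform on compact subsets of $(0,\infty)\times\mathbb R$, in large $L$, and in $g\le g_0$.

### B. The continuum limit

We use Gyöngy's theorem [14]. It concerns a stochastic heat equation on a bounded interval, with zero boundary values, smooth initial data and globally Lipschitz coefficients. It states that the finite-difference solutions converge almost surely to the continuous solution, uniformly in space and on bounded time intervals.

Freeze the coefficients of (11) outside $[0,K+1]$. The resulting solutions on $(-R,R)$, started from $M\chi(R-|y|)$, agree until they reach height $K$. They define a solution $V^{R,M}$ up to a possible explosion time. Let $\tau_K$ be the time at which it first reaches $K>2M$.

Suppose that $\tau_{2M}>s_0$ and $\tau_K\le s_1$. By Gyöngy's theorem, for large $L$ the frozen scheme agrees with $v^L$ up to time $\tau_K$ and exceeds $K-1$ at that time. Now $v^L\le u^L$, and $[s_0,s_1]\times[-R,R]$ is covered by $O(K^6)$ rescaled cells of level $K-1$. Hence (10) gives
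$$
P(\tau_K\le s_1)\le P(\tau_{2M}\le s_0)+C(s_0,s_1,R)\,K^{6-41}.
$$
Let $K\to\infty$ and then $s_0\to0$. There is no explosion, and $v^L\to V^{R,M}$ uniformly on bounded time intervals.

The ordering of the schemes passes to the limit, so $V^{R,M}$ increases with $R$ and $M$. Call its limit $U_g$. By (14) and Fatou's lemma, $u^L(s,y)\to U_g(s,y)$ in probability, and $U_g$ satisfies (13). Dominated convergence in the weak formulation shows that $U_g$ solves (11).

The approximations are locally uniform and $V^{R,M}$ is continuous. The convergence therefore also holds along any sequence of points tending to $(s,y)$. This gives translation invariance. Combined with the identity
$$
u^{\theta L}(s,y)=\theta^{1/2}u^L(\theta^2s,\theta y),
$$
it also gives convergence for non-integer $L$ and self-similarity.

The bounds in (a) follow by passing to the limit in (6) and (7). Monotonicity of $\zeta$ follows from comparison in $b$.

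For frozen coefficients the solution depends continuously on $g$. Since there is no explosion, $V^{R,M}$ is continuous in $g$ in probability. The uniformity of (13) and (14) then gives continuity of the law of $X$ and of its first two moments.

### C. Amplitudes

Put $\bar u=(4s)^{-1/4}$ and $\xi=U_g-\bar u$, and define
$$
\mathcal N=U_g^5-\bar u^5-5\bar u^4\xi .
$$
By convexity, $\mathcal N\ge0$. Write the mild equation for $s^{5/4}V^{R,M}$, let $R,M\to\infty$ using (13), and subtract the corresponding equation for $s^{5/4}\bar u$. With $G$ the heat kernel, the result is
$$
\xi(1,0)=Z-\int_0^1\!\!\int s^{5/4}G_{1-s}(y)\,\mathcal N\,dy\,ds,\qquad
Z=g\int_0^1\!\!\int s^{5/4}G_{1-s}(y)\,U_g^2\,\eta(ds\,dy).\tag{15}
$$
By self-similarity, the $L^p$ norm of the $\mathcal N$ integral is at most $\|\mathcal N(1,0)\|_p$, and its mean is $\langle\mathcal N(1,0)\rangle$. From here on, fields are evaluated at $(1,0)$.

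Burkholder's inequality and (13) give $\|Z\|_{20}\le Cg$. Since $\xi\le Z$, we also have $\|\xi^+\|_{20}\le Cg$. For the negative part, (5) gives $P(\xi<-\theta)\le C_\theta e^{-c_\theta/g^2}$.

Because $\xi\ge-\bar u$, we have $\mathcal N\le C[\xi^2+(\xi^+)^5]$. Equation (15) then yields
$$
\|\xi\|_4\le Cg+\|\mathcal N\|_4\le Cg+C\theta\|\xi\|_4+C_\theta e^{-c_\theta/(4g^2)} .
$$
Choosing $\theta$ small shows that $\|\xi\|_4=O(g)$.

It follows that $\|\mathcal N\|_2=O(g^2)$ and $\|U_g^2-\bar u^2\|_2=O(g)$. Up to an error $O(g^2)$ in $L^2$, the variable $\xi$ therefore equals $Z$ with $U_g$ replaced by $\bar u$. Since $\int G_r^2\,dy=(8\pi r)^{-1/2}$,
$$
\langle\xi^2\rangle=\frac{g^2}4\int_0^1\frac{s^{3/2}\,ds}{\sqrt{8\pi(1-s)}}+O(g^3)=\frac{3\sqrt{2\pi}}{128}g^2+O(g^3).
$$
Taking the mean of (15) gives
$$
\langle\xi\rangle=-\langle\mathcal N\rangle=-10\bar u^3\langle\xi^2\rangle+O(g^3).
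$$
With $\bar u(1)^2=1/2$ and $X=1+\xi/\bar u$, these two formulas give (12). ∎

## VII. Discussion

For the one-dimensional Langevin equation of reactions of order $n\ge4$, we have determined the critical point and the exponents $\beta$ and $\delta$ at every noise strength. For $n\ge5$ the critical state is mean-field, as anticipated in [1,3]. For $n=4$ it is not, although the exponents of the mean density give no sign of this. The difference shows in the moment ratio (12) and in the decay (8) of high moments. Both depend on $g^2=\sigma^2/\sqrt{bD}$, and hence on the diffusion constant.

Three questions remain open.

i) *Particle models at fixed rates.* Our theorems concern Eq. (2). In the Doi–Peliti action of the quadruplet reactions, every additional vertex has at least seven legs and is irrelevant by power counting. We therefore expect the same fixed line, with renormalized $b$ and $\sigma$, whenever the effective $b$ is positive and $g$ is small. This is not proved, and the experience with pair reactions [15] calls for caution.

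ii) *Strong coupling.* Theorem 1 and the failure of simple scaling hold for every $g$. We have constructed the fixed point only for $g\le g_0$.

iii) *The function $\zeta(g)$.* We have shown that it is finite, monotone and of order $g^{-2}$, so it takes infinitely many values. We have not shown that it is continuous, or that $g^2\zeta(g)$ converges as $g\to0$.
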